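\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\Con}{\mathcal{C}}

\begin{document}

\title{Optimal stationary entanglement of two coupled qubits in
thermal environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\abstract{
  The stationary concurrence of two resonant qubits, whose interaction
  includes the counter-rotating terms, is maximized exactly over all
  weakly coupled Markovian reservoirs that have temperatures between
  $T_C$ and $T_H$ and give a unique stationary state. Whenever the
  maximum exceeds the concurrence of the ground state, it is attained
  by two independent bosonic reservoirs with a low-frequency cutoff.
  For $T_H>2T_C$ it approaches unity exponentially in the qubit
  frequency, however small the coupling is compared with the
  temperatures. The factor two is sharp: for $T_H\le 2T_C$ no weak
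  two-qubit interaction yields a concurrence appreciably above $1/2$.
  A chain of $N$ qubits with reservoirs at its ends is shown to
  approach a W state, or an end-to-end Bell pair, as soon as
  $T_H/T_C>N/(N-1)$.
}

\maketitle

\section{Introduction}

Entanglement that persists in the stationary state of an open system
needs neither timing nor state preparation. When the environment
consists only of heat baths, it needs no coherent drive either. It is
therefore natural to ask how much entanglement two qubits can retain
once the available temperatures are given.

The standard setting for this question is a pair of interacting qubits,
each in contact with its own
reservoir~\cite{quiroga,sinaysky,wang}. Scala, Migliore, Messina and
S\'anchez-Soto~\cite{scala} solved such a model at arbitrary
temperatures, keeping the counter-rotating terms of the interaction.
These terms entangle the ground state, and part of that entanglement
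survives thermal noise. A sizeable effect requires a coupling constant
$\lambda$ comparable to the qubit frequencies, while at much larger
$\lambda$ it becomes fragile again.

Later work has treated the temperature difference as a
resource~\cite{brask}. In the simplest two-qubit machines the resulting
entanglement is weak~\cite{brask2}. It can be increased by
heralding~\cite{tavakoli}, by collective reservoirs at negative
effective temperature~\cite{tacchino}, or by using larger
networks~\cite{poulsen}. Khandelwal and coworkers~\cite{khandelwal}
obtain a stationary Bell state with three qubits, and an $N$-qubit W
state with $2N-1$ qubits, in the limit of large chemical potential bias
and Coulomb repulsion. Agust\'i and coworkers~\cite{agusti} approach a
Bell state of two qubits that share a cold waveguide fed by a
non-Markovian thermal source, as the source becomes arbitrarily hot and
narrow. Longstaff~\cite{longstaff} finds Bell nonlocality at high
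temperature for gapless qubits and suitable initial states. To our
knowledge, neither the best concurrence compatible with two given
temperatures nor the temperature ratio needed for a Bell state has been
determined.

Here we answer both questions in the weak-damping regime. For the
resonant Hamiltonian of reference~\cite{scala} we find the exact maximum
over any number of reservoirs, independent or common, with any coupling
operators and spectral densities [equation~(\ref{optimum})]. Two
independent reservoirs at fixed finite temperatures suffice to bring the
concurrence arbitrarily close to unity, for every $\lambda>0$, provided
that $T_H>2T_C$. We then prove that no weakly interacting pair of qubits
can do with a smaller ratio [equation~(\ref{threshold})], whereas a
chain of $N$ qubits needs only $T_H/T_C>N/(N-1)$.

The material is arranged in the following way. Section~2 introduces the
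model, solves it for two filtered reservoirs and compares the outcome
with earlier results. Section~3 derives the optimum and the temperature
threshold, and extends the construction to chains. Section~4 contains
our conclusions.

\section{The decay model and the stationary state for independent
reservoirs}

\subsection{The model}

We set $\hbar=k_B=1$ and write $n_i=\sigma_+^{(i)}\sigma_-^{(i)}$ and
$\sigma_z^{(i)}=2n_i-1$. The Hamiltonian of reference~\cite{scala}, for
equal qubit frequencies $\omega>0$ and $\lambda>0$, is
\begin{equation}
  \label{HS}
  H_S=\omega\,(n_1+n_2)+\frac{\lambda}{2}\,
  \sigma_x^{(1)}\sigma_x^{(2)} .
\end{equation}
With $\Omega=\sqrt{4\omega^2+\lambda^2}$ and
$s=\sin\theta=\lambda/\Omega$, $0<\theta<\pi/2$, its eigenstates are
\begin{align}
  \ket{a}&=\cos\tfrac{\theta}{2}\ket{00}-\sin\tfrac{\theta}{2}\ket{11},
  \nonumber\\
  \ket{b}&=(\ket{10}-\ket{01})/\sqrt2,\nonumber\\
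  \ket{c}&=(\ket{10}+\ket{01})/\sqrt2,\nonumber\\
  \ket{d}&=\sin\tfrac{\theta}{2}\ket{00}+\cos\tfrac{\theta}{2}\ket{11},
\end{align}
with energies $E_{a,d}=\omega\mp\Omega/2$ and
$E_{b,c}=\omega\mp\lambda/2$. The Bohr frequencies are $\lambda$,
$\Omega$ and
\begin{align}
  \omega_I&=E_b-E_a=E_d-E_c=(\Omega-\lambda)/2,\nonumber\\
  \omega_{II}&=E_c-E_a=E_d-E_b=(\Omega+\lambda)/2 .
\end{align}

The qubits are weakly coupled to thermal reservoirs with zero chemical
potential and temperatures between $T_C=1/\beta_C>0$ and
$T_H=1/\beta_H\ge T_C$. Whatever the coupling operators, the Markov and
secular approximations lead to~\cite{davies,breuer}
\begin{align}
  \label{ME}
  \dot\varrho=\mathcal{L}\varrho={}&-i[H_S+H',\varrho]\nonumber\\
  &+\sum_\mu\gamma_\mu\left(\mathcal{D}[L_\mu]
  +e^{-\beta_\mu\nu_\mu}\mathcal{D}[L_\mu^\dagger]\right)\varrho ,
\end{align}
where $\mathcal{D}[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger
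L,\varrho\}$, $\gamma_\mu>0$, $\nu_\mu\ge0$,
$\beta_H\le\beta_\mu\le\beta_C$, and
\begin{equation}
  \label{cov}
  [H_S,L_\mu]=-\nu_\mu L_\mu,\qquad [H_S,H']=0 .
\end{equation}
The Hermitian operator $H'$ contains the Lamb shift. We call the
environment \emph{admissible} if, in addition, the stationary state is
unique. Its concurrence $\Con(\infty)$ then owes nothing to the initial
state.

Two standard facts will be used to solve equation~(\ref{ME}). First, let
a Hermitian $K$ commute with $H_S+H'$ and satisfy
\begin{equation}
  \label{DB}
  [K,L_\mu]=-\beta_\mu\nu_\mu L_\mu
\end{equation}
for all $\mu$. Then $e^{-K}L_\mu=e^{\beta_\mu\nu_\mu}L_\mu e^{-K}$, and
each term of (\ref{ME}) annihilates $e^{-K}$. Second, by Spohn's
theorem~\cite{spohn}, if only multiples of the identity commute with all
the $L_\mu$ and $L_\mu^\dagger$, the stationary state is unique and
attracts every initial state.

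A mixture of the eigenstates with populations $p_k$ has nonzero elements
only on the diagonal and antidiagonal in the uncoupled basis. Its
concurrence~\cite{wootters} is
\begin{align}
  \label{conc}
  \Con=\max\{\,0,\ &|p_b-p_c|-G(p_a,p_d),\nonumber\\
  &s|p_a-p_d|-p_b-p_c\,\},
\end{align}
where
\begin{equation}
  G(p,p')=\sqrt{s^2(p^2+p'^2)+(4-2s^2)pp'}
\end{equation}
increases with both arguments. We shall use the abbreviations
\begin{align}
  &x=\beta_H\Omega/2,\qquad y=\beta_C\Omega/2,\qquad t=y-x,\nonumber\\
  &\delta=\beta_C-\beta_H,\qquad R(z)=\sqrt{1+s^2\sinh^2z},
\end{align}
and the identity $G(ge^z,ge^{-z})=2gR(z)$.

\subsection{Stationary state and comparison with previous literature}

In the energy basis,
\begin{align}
  \sigma_x^{(1)}={}&\sqrt{\tfrac{1+s}{2}}\,L_I
  +\sqrt{\tfrac{1-s}{2}}\,L_{II}+\mathrm{H.c.},\label{sx}\\
  \sigma_z^{(2)}={}&-\big(s\ket{a}\bra{d}+\ket{b}\bra{c}
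  +\mathrm{H.c.}\big)\nonumber\\
  &+\cos\theta\,(\ket{d}\bra{d}-\ket{a}\bra{a}),\label{sz}
\end{align}
where $L_I=\ket{a}\bra{b}+\ket{c}\bra{d}$ and
$L_{II}=\ket{a}\bra{c}-\ket{b}\bra{d}$ lower the energy by $\omega_I$
and $\omega_{II}$. The operators of the other qubit follow by reversing
the sign of $\ket{b}$.

In reference~\cite{scala} the reservoirs induce only the transitions at
$\omega_I$ and $\omega_{II}$. The stationary populations found there
factorize, with $p_b=\bar n_I(1-\bar n_{II})$,
$p_c=\bar n_{II}(1-\bar n_I)$ and $\bar n_I,\bar n_{II}<1/2$.
Equation~(\ref{conc}) then gives
\begin{equation}
  \label{old}
  \Con(\infty)\le\max\{s,1/2\}
\end{equation}
for all temperatures and spectral densities.

To overcome this limit, we couple a cold bosonic reservoir to
$\sigma_x^{(1)}$ and an independent hot one to $\sigma_z^{(2)}$. Both
spectral densities, $J_C$ and $J_H$, vanish below a cutoff placed between
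$\max\{\omega_I,\lambda\}$ and $\omega_{II}$, and are positive above it.
The only surviving jump operators are $L_{II}$ for the cold reservoir and
$\ket{a}\bra{d}$ for the hot one, with decay rates
\begin{equation}
  \Gamma_C=\frac{1-s}{2}\,
  \frac{J_C(\omega_{II})}{1-e^{-\beta_C\omega_{II}}},\qquad
  \Gamma_H=\frac{s^2J_H(\Omega)}{1-e^{-\beta_H\Omega}} .
\end{equation}
Note that $\Gamma_H$ would vanish without the counter-rotating terms.

Products of $\ket{a}\bra{d}$ and its adjoint give the projectors on
$\ket{a}$ and $\ket{d}$, and these split $L_{II}$ into its two terms. The
jump operators thus generate all matrices, and the stationary state is
unique. Condition~(\ref{DB}) reads $p_a/p_d=e^{\beta_H\Omega}$ and
$p_a/p_c=p_b/p_d=e^{\beta_C\omega_{II}}$. Hence, for any values of the
rates,
\begin{equation}
  \label{state1}
  (p_a,p_b,p_c,p_d)\propto(e^{x},e^{B},e^{-B},e^{-x}),\quad B=sy+t,
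\end{equation}
and the second entry in (\ref{conc}) equals
\begin{equation}
  \label{C1}
  \Con_1=\frac{\sinh B-R(x)}{\cosh B+\cosh x}.
\end{equation}
Since $R(x)$ and $e^{-B}$ are at most $\cosh x$, we have
$1-\Con_1\le3\cosh x/\cosh B\le6e^{x-B}$, that is,
\begin{equation}
  \label{expo}
  1-\Con_1\le6\exp\left[-\left(\frac{\beta_C}{2}-\beta_H\right)\Omega
  -\frac{\beta_C\lambda}{2}\right].
\end{equation}

Two conclusions follow. \emph{If $T_H>2T_C$, the concurrence tends to
unity as $\omega\to\infty$, for any fixed $\lambda>0$.} The qubit
frequency must be large compared with $T_C$, but the coupling constant
need not be. Furthermore, \emph{if $T_H>T_C$, the concurrence tends to
unity as $\lambda\to\infty$ at fixed $\omega$.} Any temperature
difference therefore removes the fragility at large $\lambda$ observed in
reference~\cite{scala}. Table~\ref{values} lists some values.

\begin{table}
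\caption{Concurrence of the Gibbs state at $T_C$, which is the stationary
state of reference~\cite{scala} for equal temperatures, and $\Con_1$ for
$T_H=10\,T_C$. The entries follow by substitution in (\ref{conc}) and
(\ref{C1}). For $\lambda=\omega$ the ground state has concurrence
$0.45$.}
\label{values}
\centering
\begin{tabular}{cccc}
\hline
$\lambda/\omega$ & $T_C/\omega$ & Gibbs state & $\Con_1$\\
\hline
1 & 1/4 & 0.33 & 0.99\\
1 & 1/2 & 0.08 & 0.81\\
1 & 1 & 0 & 0.34\\
0.01 & 1/6 & $<10^{-3}$ & 0.98\\
\hline
\end{tabular}
\end{table}

Physically, the hot reservoir lifts $\ket{a}$ to $\ket{d}$, and the cold
one lets $\ket{d}$ decay to the singlet $\ket{b}$, whose own decay is
blocked by the cutoff. This is the population inversion of the
three-level maser~\cite{scovil}. Related pumping cycles have been
proposed with collective reservoirs~\cite{tacchino} and for externally
pumped emitters sharing a cavity~\cite{vivas}, and filtered hot baths
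have been used to entangle resonators~\cite{naseem}. Here the
counter-rotating terms allow a thermal reservoir acting on one qubit to
excite both. There is no conflict with the argument of
reference~\cite{khandelwal} that three qubits are necessary, since it
concerns exact Bell states and the local master equation.

The effect of imperfections can also be bounded. Add to $\mathcal{L}$ any
Lindblad generator $\mathcal{L}'$ with
$\|\mathcal{L}'\varrho\|_1\le2\gamma$ for all states, describing for
instance leakage through the filters or intrinsic decoherence. The
unperturbed populations hop along the line $c,a,d,b$. Let $h_k$ be the
mean time they take to reach $b$ from $k$, with $h_b=0$. Solving the
first-passage equations along this line, the largest time is
\begin{align}
  \label{tau}
  \tau=h_c&=\frac{1}{\Gamma_C}+\frac{p_c+p_a}{p_d\Gamma_H}
  +\frac{p_c+p_a+p_d}{p_d\Gamma_C}\nonumber\\
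  &\le e^{\beta_H\Omega}\left(\frac{4}{\Gamma_C}
  +\frac{2}{\Gamma_H}\right).
\end{align}
For $h=\sum_kh_k\ket{k}\bra{k}$, the same equations say that the diagonal
operator $\mathcal{L}^\dagger h$ has entries $-1$ for $k\ne b$. Its mean
in the state (\ref{state1}) vanishes, so
$\mathcal{L}^\dagger h=\ket{b}\bra{b}/p_b-1$. A perturbed stationary
state $\varrho'$ obeys
$\mathrm{Tr}[h(\mathcal{L}+\mathcal{L}')\varrho']=0$. Moreover,
$\mathrm{Tr}[h\mathcal{L}'\varrho']\le\gamma\tau$, because
$\mathcal{L}'\varrho'$ is traceless and $0\le h\le\tau$. Using
$\Con(\varrho')\ge2\bra{b}\varrho'\ket{b}-1$~\cite{bennett}, we get
\begin{equation}
  \label{robust}
  \Con(\varrho')\ge2p_b(1-\gamma\tau)-1 .
\end{equation}

\section{Optimal entanglement at arbitrary reservoir temperatures}

\subsection{Arbitrary reservoirs}

We now turn to upper bounds. In this subsection $H_S$ is any Hamiltonian,
possibly degenerate, and the environment is any admissible one. By
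(\ref{cov}), $\mathcal{L}$ commutes with the free evolution, so the
unique stationary state commutes with $H_S$. Let $\ket{k}$ be a common
eigenbasis, with populations $p_k$ and energies $E_k$. The diagonal part
of $\mathcal{L}\varrho=0$ is a classical balance equation with rates
\begin{equation}
  W_{k\to l}=\sum_\mu\gamma_\mu\left(|\bra{l}L_\mu\ket{k}|^2
  +e^{-\beta_\mu\nu_\mu}|\bra{k}L_\mu\ket{l}|^2\right).
\end{equation}
They satisfy $W_{k\to l}\le\kappa_{kl}W_{l\to k}$, where
\begin{equation}
  \kappa_{kl}=\begin{cases}
  e^{-\beta_H(E_l-E_k)}, & E_l\ge E_k,\\
  e^{\beta_C(E_k-E_l)}, & E_l<E_k .
  \end{cases}
\end{equation}
Call the step $k\to l$ \emph{allowed} if $p_l\le\kappa_{kl}p_k$.

Every nonempty proper subset $X$ of the levels is left by some allowed
step. To see this, sum the balance equation over $X$:
\begin{align}
  0&=\sum_{k\in X,\,l\notin X}(W_{l\to k}p_l-W_{k\to l}p_k)\nonumber\\
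  &\ge\sum_{k\in X,\,l\notin X}W_{l\to k}\,(p_l-\kappa_{kl}p_k).
\end{align}
If no step out of $X$ were allowed, every bracket in the last line would
be positive. All rates between $X$ and its complement would vanish, and
the projector on $X$ would commute with every $L_\mu$. The elements of
$\mathcal{L}\varrho=0$ with $k\in X$ and $l\notin X$ would then reduce to
$\bra{k}H'\ket{l}(p_l-p_k)=0$. For $E_k=E_l$ we have $p_l>p_k$, and hence
$\bra{k}H'\ket{l}=0$. For $E_k\ne E_l$ the same follows from (\ref{cov}).
Both blocks would thus be invariant and each would carry a stationary
state, contrary to uniqueness.

Now choose any level $m$ as a root. Taking for $X$ the levels not yet
connected to $m$, we attach them one at a time by allowed steps. We
obtain a tree: each level $k$ has a self-avoiding path to $m$, and if
this path visits $l$, its remainder is the path of $l$. Let $U_k$ and
$D_k$ be the total ascent and descent in energy along the path of $k$, so
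that $D_k-U_k=E_k-E_m$. Multiplying the inequalities for the single steps
gives $p_k\ge p_me^{\beta_HU_k-\beta_CD_k}$. In particular all
populations are positive, and the ratios $r_k=p_k/p_m$ obey
\begin{align}
  r_k&\ge e^{-\beta_H(E_k-E_m)-\delta D_k}\label{pathD}\\
  &=e^{-\beta_C(E_k-E_m)-\delta U_k}.\label{pathU}
\end{align}

For a single ratio in a classical Markov process this is the heat bound
of Maes and Neto\v{c}n\'y~\cite{maes}. We shall need the further
information that all the ratios are bounded along one and the same tree.

\subsection{Equal qubits}

Let us return to the Hamiltonian (\ref{HS}). Two more environments
compete with that of Sec.~2.2, and both are solved in the same way.

In the first, the hot reservoir is filtered so as to act at $\lambda$
instead of $\Omega$, through the jump operator $\ket{b}\bra{c}$. The
populations are proportional to $(e^A,e^{sx},e^{-sx},e^{-A})$ with
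$A=y+st$, and the third entry in (\ref{conc}) is
\begin{equation}
  \label{C2}
  \Con_2=\frac{s\sinh A-\cosh sx}{\cosh A+\cosh sx}.
\end{equation}

In the second, an unfiltered cold reservoir is coupled to
$\sigma_z^{(2)}$, and a common hot one acts on
$\sigma_x^{(1)}-\sigma_x^{(2)}$ at $\omega_{II}$ only, through the jump
operator $\ket{b}\bra{d}$. The populations are proportional to
$(e^y,qe^{sy},qe^{-sy},e^{-y})$ with $q=e^{-(1+s)t}$, and the third entry
is
\begin{equation}
  \label{C3}
  \Con_3=\frac{s\sinh y-q\cosh sy}{\cosh y+q\cosh sy}.
\end{equation}
We proceed to show that no admissible environment improves on the best of
the three.

\begin{table}
\caption{Total descent along all self-avoiding paths to the root $m$,
where $\{m,m'\}=\{b,c\}$.}
\label{paths}
\centering
\begin{tabular}{lcc}
\hline
path & $m=b$ & $m=c$\\
\hline
$a\,m$ & $0$ & $0$\\
$a\,m'm$ & $\lambda$ & $0$\\
$a\,d\,m$, \ $a\,m'd\,m$ & $\omega_{II}$ & $\omega_I$\\
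$a\,d\,m'm$ & $\omega_{II}$ & $\omega_{II}$\\
\hline
$m'm$ & $\lambda$ & $0$\\
$m'a\,m$, \ $m'd\,m$ & $\omega_{II}$ & $\omega_I$\\
$m'd\,a\,m$ & $\Omega$ & $\Omega$\\
$m'a\,d\,m$ & $2\omega_{II}$ & $2\omega_I$\\
\hline
$d\,m$ & $\omega_{II}$ & $\omega_I$\\
$d\,m'm$ & $\omega_{II}$ & $\omega_{II}$\\
$d\,a\,m$, \ $d\,m'a\,m$ & $\Omega$ & $\Omega$\\
$d\,a\,m'm$ & $2\omega_{II}$ & $\Omega$\\
\hline
\end{tabular}
\end{table}

Consider the second entry in (\ref{conc}). Take as root $m$ the more
populated of $b$ and $c$, and call the other level $m'$. The entry equals
$(1-\Phi)/(1+\Sigma)$, where
\begin{equation}
  \Phi=r_{m'}+G(r_a,r_d),\qquad \Sigma=r_{m'}+r_a+r_d
\end{equation}
increase with each ratio. For either choice of $m$,
equation~(\ref{pathD}) implies
\begin{align}
  \label{three}
  r_a&\ge e^{(1-s)x-\delta D_a},\qquad
  r_d\ge e^{-(1+s)x-\delta D_d},\nonumber\\
  r_{m'}&\ge e^{-2sx-\delta D_{m'}} .
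\end{align}
Table~\ref{paths} lists all possible paths. The path of $d$ either (i)
avoids $a$, or (ii) is $d\,a\,m'm$, or (iii) ends with the step $a\to m$.
Since the paths form a tree, $(D_a,D_{m'},D_d)$ is bounded from above,
respectively, by
\begin{equation}
  (\omega_{II},2\omega_{II},\omega_{II}),\quad
  (\lambda,\lambda,2\omega_{II}),\quad (0,\Omega,\Omega).
\end{equation}
We insert these values in (\ref{three}), using $\delta\Omega=2t$ and
$\delta\lambda=2st$, and write the result as $r_a\ge ge^{z}$,
$r_d\ge ge^{-z}$, $r_{m'}\ge r$. The three cases give
\begin{equation}
  \label{cases}
  \begin{array}{llll}
  \mathrm{(i)} & g=e^{-B}, & z=x,\ & r=e^{-2B},\\
  \mathrm{(ii)} & g=e^{-B-st},\ & z=y, & r=e^{-2sy},\\
  \mathrm{(iii)}\ & g=e^{-B+st}, & z=y, & r=e^{-2B+2st}.
  \end{array}
\end{equation}
In each case $\Phi\ge r+2gR(z)$ and $\Sigma\ge r+2g\cosh z$. We denote
these lower bounds by $\Phi_{\rm i}$, $\Sigma_{\rm i}$, and so on.

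Case (i) reproduces the state (\ref{state1}). In case (iii), each of $g$,
$z$ and $r$ is at least as large as in case (i). For case (ii),
subtraction gives
\begin{equation}
  \label{diff}
  \frac{\Phi_{\rm ii}-\Phi_{\rm i}}{2e^{sx-B}}=
  e^{-s(x+y)}\sinh t+F(y)-F(x),
\end{equation}
with $F(z)=e^{-sz}R(z)$. From $s\cosh z\le R\le\cosh z$ we get, for
$z\ge0$, first $R'=s^2\sinh z\cosh z/R\ge s^2\sinh z$, and then
\begin{equation}
  sR-R'\le s(R-s\sinh z)=\frac{s}{R+s\sinh z}\le e^{-z}.
\end{equation}
Therefore $-F'(z)\le e^{-2sz}$, and integration from $x$ to $y$ yields
\begin{equation}
  F(x)-F(y)\le e^{-s(x+y)}\,\frac{\sinh st}{s}.
\end{equation}
As $\sinh st\le s\sinh t$, the expression (\ref{diff}) is nonnegative.
The difference $\Sigma_{\rm ii}-\Sigma_{\rm i}$ is given by (\ref{diff})
with $R$ replaced by $\cosh$. It is nonnegative for the same reason,
because $s\cosh z-\sinh z\le e^{-z}$. In all cases, then,
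$\Phi\ge\Phi_{\rm i}$ and $\Sigma\ge\Sigma_{\rm i}$. The second entry, if
positive, is at most $(1-\Phi_{\rm i})/(1+\Sigma_{\rm i})=\Con_1$.

Consider next the third entry in (\ref{conc}). If $p_a\ge p_d$ we take
$a$ as root, and the entry becomes
\begin{equation}
  \frac{s(1-r_d)-r_b-r_c}{1+r_b+r_c+r_d}.
\end{equation}
When positive, it grows if any ratio is lowered. A path to $a$ makes at
most two steps among $b$, $c$ and $d$, so its ascent is at most
$\omega_{II}$. The only path from $d$ that ascends at all is
$d\,b\,c\,a$. If this is the path of $d$, then
$(U_b,U_c,U_d)=(\lambda,0,\lambda)$, and the lower bounds (\ref{pathU})
are the ratios that led to $\Con_2$. Otherwise $(U_b,U_c,U_d)$ is bounded
by $(\omega_{II},\omega_{II},0)$, which gives the ratios that led to
$\Con_3$.

If $p_d>p_a$ we take $d$ as root. The reflection $a\leftrightarrow d$,
$b\leftrightarrow c$ of the spectrum exchanges ascents and descents.
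Equation~(\ref{pathD}) thus gives the same bounds as before, except that
the Boltzmann factors smaller than one are replaced by factors larger
than one. This only strengthens them.

We have arrived at our main result. \emph{For all $\omega,\lambda>0$ and
$T_H\ge T_C>0$, the largest stationary concurrence of the Hamiltonian
(\ref{HS}) in an admissible environment is}
\begin{equation}
  \label{optimum}
  \Con_{\max}=\max\{0,\Con_1,\Con_2,\Con_3\}.
\end{equation}
Both $\Con_2$ and $\Con_3$ are smaller than the ground state concurrence
$s$, and both reduce to the Gibbs value for $T_H=T_C$. Hence, whenever
the zero-temperature entanglement of reference~\cite{scala} can be
exceeded at all, the two independent reservoirs of Sec.~2.2 are optimal.
Common reservoirs and intermediate temperatures then bring no advantage.

The argument also covers local master equations such as those of
reference~\cite{brask}, in which $\lambda=0$ in $H_S$ and an
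energy-conserving interaction is placed in $H'$. Now $\ket{b}$ and
$\ket{c}$ are some orthonormal one-excitation states, and (\ref{conc})
with $s=0$ is an upper bound. Case (i) of (\ref{cases}) is then the
smallest term by term, so that
\begin{equation}
  \Con(\infty)\le\max\left\{0,
  \frac{\sinh(\delta\omega)-1}{\cosh(\delta\omega)
  +\cosh(\beta_H\omega)}\right\}.
\end{equation}
No such machine creates entanglement unless
$(\beta_C-\beta_H)\,\omega>\ln(1+\sqrt2)$.

\subsection{Different qubits and arbitrary interactions}

One may wonder whether detuning, or another interaction, can relax the
condition $T_H>2T_C$. Up to local rotations and a constant, any two-qubit
Hamiltonian reads
\begin{equation}
  \label{general}
  H_S=\omega_1n_1+\omega_2n_2+V,\qquad 0\le\omega_1\le\omega_2 .
\end{equation}
Let $v=\|V\|$ be the operator norm of the interaction. We assume an
admissible environment with $T_H\le2T_C$, which means
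$\delta\le\beta_C/2\le\beta_H$.

We need one estimate on eigenstates. Suppose that $(H_0+V)\psi=E\psi$,
where $H_0$ commutes with $n_2$, and that $E$ lies at a distance at least
$\Delta$ from the spectrum of $H_0$ in one eigenspace of $n_2$. Projecting
on that eigenspace shows that the corresponding component of $\psi$ has
norm at most $\|V\|/\Delta$. By the Schwarz inequality,
\begin{equation}
  \label{pure}
  \Con(\psi)=2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|\le2\|V\|/\Delta .
\end{equation}

If $\omega_2-\omega_1>8v$, this applies to every eigenstate with
$\Delta=(\omega_2-\omega_1)/2$. The convexity of the concurrence then
gives $\Con(\infty)\le1/2$.

Otherwise we write $H_S=\omega(n_1+n_2)+V'$, with
$\omega=(\omega_1+\omega_2)/2$ and $\|V'\|\le w=5v$, and show that
$\Con(\infty)\le1/2+5\beta_Cw$. We may suppose $\beta_Cw<1/10$, the claim
being trivial otherwise. The energies $E_a\le E_b\le E_c\le E_d$ lie
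within $w$ of $0,\omega,\omega,2\omega$.

For a root $m\ne a$, the path of $a$ makes at most two steps among the
upper three levels, so $D_a\le E_d-E_b$. Equation~(\ref{pathD}) gives
\begin{equation}
  p_a/p_m\ge e^{\delta(2E_b-E_a-E_d)}\ge e^{-2\beta_Cw}.
\end{equation}
Hence $p_m\le(1+e^{-2\beta_Cw})^{-1}\le(1+\beta_Cw)/2$ for every excited
level. By Wootters' formula, the concurrence is at most
$\|\sqrt{\varrho}\sqrt{\tilde\varrho}\|\le\max_kp_k$, where
$\tilde\varrho$ is the spin-flipped state. This settles the case
$p_a\le1/2$.

If $p_a>1/2$ we take $a$ as root, and some level has
$1/3>r_k\ge e^{-\beta_CD_k}$. The largest possible descent occurs along
$d\,b\,c\,a$ and $c\,b\,d\,a$, and equals
$E_d-E_a+E_c-E_b\le2\omega+4w$. Thus $\beta_C(2\omega+4w)>\ln3>1$, which
implies $\omega-w>1/(5\beta_C)$. Equation~(\ref{pure}), applied with $V'$
and $\Delta=\omega-w$, gives $\Con(\ket{a})\le10\beta_Cw$. By convexity,
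\begin{equation}
  \Con(\infty)\le p_a\,\Con(\ket{a})+1-p_a\le\tfrac12+5\beta_Cw .
\end{equation}

In summary, \emph{for every two-qubit Hamiltonian (\ref{general}) and
every admissible environment with $T_H\le2T_C$,}
\begin{equation}
  \label{threshold}
  \Con(\infty)\le\frac12+25\,\frac{\|V\|}{T_C}.
\end{equation}
The constant $25$ has not been optimized, but neither the value $1/2$ nor
the linear order of the correction can be improved. Indeed, for
$T_H=2T_C$ and $\omega\to\infty$, equation~(\ref{C1}) tends to
$(1+e^{-v/T_C})^{-1}$ with $v=\lambda/2$. In the limit of weak
interaction, the supremum of the stationary concurrence is therefore at
most $1/2$ for $T_H<2T_C$, exactly $1/2$ for $T_H=2T_C$, and $1$ for
$T_H>2T_C$.

\subsection{More than two qubits}

Additional qubits lower the required temperature ratio. Consider the
chain
\begin{equation}
  \label{chain}
  H_S=\sum_{j=1}^N\omega_jn_j+\sum_{j=1}^{N-1}\frac{\lambda_j}{2}\,
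  \sigma_x^{(j)}\sigma_x^{(j+1)},
\end{equation}
with a cold reservoir coupled to $\sigma_x^{(1)}+\sigma_z^{(1)}$ and an
independent hot one coupled to $\sigma_x^{(N)}+\sigma_z^{(N)}$. We assume
$T_H/T_C>N/(N-1)$. The target is a normalized state
$\ket{f}=\sum_jf_j\sigma_+^{(j)}\ket{0\ldots0}$ with all $f_j>0$.

To fix the parameters, let $\bm{e}_j$ be the unit vectors of
$\mathbb{R}^N$, put $\bm{u}_j=\bm{e}_j/f_j-\bm{e}_{j+1}/f_{j+1}$, and
define the tridiagonal matrix
\begin{equation}
  M=-\lambda_0\sum_{j=1}^{N-1}\epsilon^j\,\bm{u}_j\bm{u}_j^T ,
\end{equation}
where $\lambda_0>0$ is arbitrary. We set $\omega_j=\omega+M_{jj}$ and
$\lambda_j=2M_{j,j+1}>0$, with $\omega$ large.

The vector $(f_j)$ is an eigenvector of $M$ with eigenvalue $\chi_N=0$.
By the min-max principle, the other eigenvalues satisfy
$\Lambda_-\le-\chi_k/(\lambda_0\epsilon^k)\le\Lambda_+$ for
$0<\epsilon<1$, where $\Lambda_\pm>0$ are the extreme eigenvalues of the
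Gram matrix of the $\bm{u}_j$. We fix $\epsilon<\Lambda_-/(2\Lambda_+)$,
so that $|\chi_{k+1}|<|\chi_k|/2$. Two different sets of equally many
$\chi_k$ then have different sums.

The chain is diagonalized by the method of Lieb, Schultz and
Mattis~\cite{lieb}. In terms of the Jordan-Wigner fermions $c_j$, let
$X_j=c_j^\dagger+c_j$ and $Y_j=c_j^\dagger-c_j$. Up to a constant,
$H_S=\frac12\sum_{ij}Y_iQ_{ij}X_j$, where $Q$ is bidiagonal with
$Q_{jj}=\omega_j$ and $Q_{j,j+1}=\lambda_j$. Its singular vectors,
$Q\phi_k=\varepsilon_k\psi_k$ and $Q^T\psi_k=\varepsilon_k\phi_k$, define
fermions $\eta_k$ through
\begin{align}
  X_j&=\sum_k\phi_k(j)\,(\eta_k^\dagger+\eta_k),\nonumber\\
  Y_j&=\sum_k\psi_k(j)\,(\eta_k^\dagger-\eta_k),
\end{align}
and $H_S=\sum_k\varepsilon_k\eta_k^\dagger\eta_k$, again up to a
constant.

As $\omega\to\infty$ we have $Q^TQ=\omega^2+2\omega M+O(1)$. Hence
$\varepsilon_k=\omega+\chi_k+O(1/\omega)$, and both $\phi_k$ and $\psi_k$
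tend to the $k$th eigenvector of $M$. The spectrum of $H_S$ is therefore
nondegenerate for large $\omega$, and the state in which only mode $N$ is
occupied tends to $\ket{f}$.

The coupling operators are
\begin{equation}
  \sigma_x^{(1)}=X_1,\quad \sigma_x^{(N)}=Y_NP,\quad
  \sigma_z^{(j)}=Y_jX_j,
\end{equation}
with $P=\prod_j(1-2n_j)$. The matrix $Q^TQ$ is tridiagonal with nonzero
off-diagonal elements, so $\phi_k(1)$ and $\phi_k(N)$ never vanish. The
first row of $Q^T$ and the last row of $Q$ give
\begin{equation}
  \frac{\psi_k(1)}{\phi_k(1)}=\frac{\varepsilon_k}{\omega_1},\qquad
  \frac{\psi_k(N)}{\phi_k(N)}=\frac{\omega_N}{\varepsilon_k}.
\end{equation}
Thus $\sigma_x^{(1)}$ contains every $\eta_k$, and $\sigma_x^{(N)}$ every
$\eta_kP$. The coefficient of $\eta_k\eta_l$ in $\sigma_z^{(j)}$, namely
$\psi_l(j)\phi_k(j)-\psi_k(j)\phi_l(j)$, is also nonzero at both ends for
$k<l$.

These operators oscillate only at the frequencies $0$, $\varepsilon_k$
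and $|\varepsilon_k\pm\varepsilon_l|$, $k\ne l$. For large $\omega$, each
of
\begin{equation}
  \nu_1=\varepsilon_1,\qquad
  \nu_k=\varepsilon_{k-1}+\varepsilon_k\quad(2\le k\le N)
\end{equation}
occurs just once in this list. We let both spectral densities vanish at
all the other frequencies of the list. The jump operators are then
$\eta_1$ or $\eta_1P$, and $L_k=\eta_{k-1}\eta_k$. Since
$[\eta_{k-1}^\dagger,L_k]=\eta_k$ and
$[(\eta_{k-1}P)^\dagger,L_k]=-\eta_kP$, they generate all the $\eta_k$ or
all the $\eta_kP$. Either family is an irreducible set of fermion
operators, so the stationary state is unique.

By choosing the relative weight of $J_C(\nu_k)$ and $J_H(\nu_k)$, the
ratio of total excitation and decay rates at $\nu_k$ can be set to
$e^{-\tilde\beta_k\nu_k}$, with any $\tilde\beta_k\in[\beta_H,\beta_C]$.
The dissipators of $\eta_1$ and $\eta_1P$ coincide on states commuting
with $P$. Condition~(\ref{DB}) therefore identifies the stationary state
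as
\begin{align}
  &\varrho\propto\exp\Big(-\sum_k\xi_k\eta_k^\dagger\eta_k\Big),
  \nonumber\\
  &\xi_1=\tilde\beta_1\nu_1,\qquad
  \xi_{k-1}+\xi_k=\tilde\beta_k\nu_k .
\end{align}

We now alternate hot and cold transitions, as is done to amplify virtual
temperatures in multilevel thermal machines~\cite{silva}. Let
\begin{equation}
  \beta'=\max\left\{\beta_H,\frac{N-2}{N-1}\,\beta_C\right\},\qquad
  \delta'=\beta_C-\beta' ,
\end{equation}
and take $\tilde\beta_k=\beta'$ for even $N-k$ and
$\tilde\beta_k=\beta_C$ for odd $N-k$. The recursion gives
\begin{equation}
  \lim_{\omega\to\infty}\frac{\xi_k}{\omega}=\begin{cases}
  \beta'-(k-1)\delta', & N-k\ \text{even},\\
  \beta_C+(k-1)\delta', & N-k\ \text{odd}.
  \end{cases}
\end{equation}
The assumption on the temperatures ensures that
$(N-2)\delta'\le\beta'<(N-1)\delta'$. The limit is thus negative for
$k=N$ and positive for every other $k$. Mode $N$ fills up while all the
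others empty, and $\varrho\to\ket{f}\bra{f}$.

Consequently, \emph{if $T_H/T_C>N/(N-1)$, a chain (\ref{chain}) with
arbitrarily weak couplings and two independent reservoirs at its ends can
have a unique stationary state arbitrarily close to any $\ket{f}$.} Equal
amplitudes give the W state, with $N$ qubits instead of the $2N-1$ of
reference~\cite{khandelwal} and without a chemical potential.
Concentrating the amplitudes on $j=1$ and $j=N$ gives a Bell pair between
the ends. Such a pair can be approached for any $T_H>T_C$ if the chain is
long enough.

\section{Discussion and concluding remarks}

We have determined the largest stationary concurrence that weakly coupled
heat baths can sustain in the resonant model of reference~\cite{scala}.
Besides entangling the ground state, the counter-rotating terms open a
channel through which a single local reservoir excites both qubits. This
replaces the limit (\ref{old}) by a concurrence exponentially close to
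unity. For weakly interacting pairs of qubits, approaching a Bell state
is possible if and only if $T_H>2T_C$.

These results concern the master equation (\ref{ME}) with a unique
stationary state. The upper bounds do not apply to non-Markovian
sources~\cite{agusti} or to entanglement that depends on the initial
state~\cite{longstaff}. The constructions require spectral filters, which
the machine of reference~\cite{khandelwal} does not, and damping rates
small compared with the frequency differences to be resolved. Their other
cost is time: the pumping rate is proportional to
$s^2e^{-\beta_H\Omega}$, and equation~(\ref{robust}) guarantees a high
concurrence only if parasitic processes are slower still.

Some questions remain open. We have not found the exact optimum for
detuned qubits, nor the optimum restricted to independent reservoirs in
the region where $\Con_3$ is the largest entry of (\ref{optimum}). For
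$N>2$, the ratio $N/(N-1)$ has been shown to be sufficient, and we do not
know whether it is necessary for chains coupled at their ends.

\end{document}
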